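\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\h}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1: }}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\begin{document}
\title{Fibers and coronas of unitarily invariant complete Pick algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
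\maketitle

\begin{abstract}
We study the maximal ideal space of the multiplier algebra of an unbounded complete Pick kernel $\sum a_n\la z,w\ra^n$ on the unit ball of $\C^d$.
Answering a question left open by Hartz and by Salomon and Shalit, we show that the fiber over an interior point need not be a single point, even on the disc.
We then find the exact growth threshold.
If $(c_n)$ is positive and decreasing, the bound $a_n\gtrsim c_n$ forces all interior fibers to be trivial if and only if $c_1+\dots+c_n$ grows at least like a power of $n$, and it forces the corona theorem if and only if $c_n$ does not tend to zero.
In both cases the counterexamples can be chosen to have the multiplier algebra of the Drury-Arveson space in infinitely many variables as a retract.
\end{abstract}

\section{Introduction}

Let $\PP$ be the set of sequences $p=(p_j)_{j\ge1}$ of non-negative numbers with $p_1>0$ and $\sum p_j=1$.
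For $p\in\PP$, define $P$ and $a_n=a_n(p)$ by
\[
P(t)=\sum_{j\ge1}p_jt^j,\qquad \frac1{1-P(t)}=\sum_{n\ge0}a_nt^n .
\]
For a positive integer $d$, let $\h_{p,d}$ be the Hilbert function space on the open unit ball $\B_d\subset\C^d$ with kernel
\[
k(z,w)=\frac1{1-P(\la z,w\ra)}=\sum_{n\ge0}a_n\la z,w\ra^n ,
\]
and let $\M_{p,d}$ be its multiplier algebra.
On the disc $\D=\B_1$ we write $\h_p$ and $\M_p$; there the monomials are orthogonal and $\|z^n\|^2=1/a_n$.
These kernels are exactly the unbounded unitarily invariant complete Pick kernels with $a_0=1$ and $a_1>0$, and the open ball is their maximal domain \cite[Sections 2 and 5]{hartz}.
The Hardy and Drury-Arveson spaces correspond to $a_n=1$, and the Dirichlet space to $a_n=1/(n+1)$.

If $\chi$ is a character of $\M_{p,d}$, then $\zeta=(\chi(z_1),\dots,\chi(z_d))$ is a point of the closed ball, and we say that $\chi$ lies in the {\em fiber} over $\zeta$.
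The space $\h_{p,d}$ is called {\em tame} if, for every $\zeta$ in the open ball, the only character over $\zeta$ is evaluation at $\zeta$.
The {\em corona theorem} holds for $\M_{p,d}$ if the point evaluations are dense in the maximal ideal space.
Tameness was introduced by Hartz, as the hypothesis that allows algebra isomorphisms to be recognized as composition operators.
Among his sufficient conditions are the following \cite[Section 8]{hartz}.

\begin{theorem}\label{thm:hartz}
{\rm (Hartz)} If $a_n/a_{n+1}\to1$, or if the corona theorem holds for $\M_{p,d}$, then $\h_{p,d}$ is tame.
\end{theorem}

Whether all these spaces are tame was left open in \cite[Section 8]{hartz}, where it is pointed out that neither a space that is not tame nor a counterexample to the corona theorem was known.
For $d=1$, in the language of discs embedded in the unit ball $\B_\infty$ of $\ell^2$, the problem appears in the list of Salomon and Shalit \cite[Section 7]{ss}; see also \cite{dhs}.
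Two negative results are close to it.
Davidson, Hartz and Shalit \cite[Section 2]{dhs} showed that the multiplier algebra $\M_\infty$ of the Drury-Arveson space $H^2_\infty$ on $\B_\infty$ has large interior fibers.
Their argument uses sequences that approach the sphere in norm while converging weakly to an interior point, and a finite dimensional ball has none.
Later, Aleman, Hartz, M\textsuperscript{c}Carthy and Richter \cite{ahmr} used a weighted shift of Salas to obtain a complete Pick space for which the corona theorem fails.
Its kernel is bounded, so it lives on the closed disc, and it satisfies $a_n/a_{n+1}\to1$.

In this paper we solve the problem, and determine which lower bounds on $a_n$ exclude each of the two pathologies.
Throughout, $(c_n)_{n\ge1}$ is a positive non-increasing sequence, and
\[
C_n=c_1+\dots+c_n .
\]
We shall prove that the spaces with $\inf a_n/c_n>0$ are all tame if and only if $\liminf\log C_n/\log n>0$ (Theorem~\ref{thm:main1}).
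Thus $a_n\gtrsim n^{-s}$ implies tameness when $s<1$, with no regularity assumption.
On the other hand, there is a space between the Dirichlet space and the Hardy space for which {\em every} fiber contains a copy of the whole maximal ideal space of $\M_\infty$.
We shall also prove that the corona theorem can fail, even for one function, with $a_n/a_{n+1}\to1$ and with $a_n\gtrsim c_n$ for any prescribed $c_n\to0$ (Theorem~\ref{thm:main2}).
So Carleson's theorem \cite{car} fails for complete Pick spaces whose monomial norms grow as slowly as we please.

We use two standard facts, for which see \cite{am00,btv} and \cite[Chapter 8]{ambook}.
Write $K(x,y)=K_y(x)=1/(1-\la x,y\ra)$ for the kernel of $H^2_\infty$.

\begin{theorem}\label{thm:tools}
{\rm (i)} Let $F$ be an operator valued function on a subset of $\B_\infty$.
If $(I-F(x)F(y)^*)K(x,y)$ is positive semi-definite there, then $F$ extends to a multiplier of $H^2_\infty$ of norm at most $1$.

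{\rm (ii)} Let $\Theta=(\theta_i)$ be a row multiplier of $\h_{p,d}$, and let $\varphi\in\M_{p,d}$ satisfy $M_\varphi M_\varphi^*\le C^2M_\Theta M_\Theta^*$.
Then $\varphi=\sum\theta_i\varphi_i$ for a column multiplier $(\varphi_i)$ of norm at most $C$.
\end{theorem}

\section{When is a space tame?}\label{sec:tame}

A {\em word} is a finite, possibly empty, sequence $\omega=(\omega_1,\dots,\omega_l)$ of positive integers, called its letters.
Its {\em weight} is $\wt\omega=\omega_1+\dots+\omega_l$.
For a sequence $x=(x_j)$ we put $x_\omega=x_{\omega_1}\cdots x_{\omega_l}$, and we call $\sum_{\omega\in W}p_\omega$ the {\em mass} of a set $W$ of words.
Expanding $1/(1-P)$ shows that $a_n$ is the mass of the words of weight $n$.
In particular,
\begin{equation}\label{eq:renewal}
a_n=\sum_{j=1}^np_ja_{n-j}\quad(n\ge1),\qquad a_ma_n\le a_{m+n},\qquad 0<a_n\le1 .
\end{equation}
We write $[t^n]F$ for the $n$th coefficient of a power series $F$.

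\begin{theorem}\label{thm:tame}
Suppose that $\liminf\log C_n/\log n>0$ and $\inf a_n/c_n>0$.
Then $\h_{p,d}$ is tame for every $d$.
\end{theorem}

When $a_n/a_{n+1}\to1$, tameness is proved in \cite{hartz} by solving Gleason's problem.
Here we shall solve it only up to an error that has a small $m$th power.
The estimate needed is the following. Put
\[
A_m(j)=[t^j]\Big(\sum_{n\ge1}a_nt^n\Big)^m,\qquad Q_J(t)=\sum_{j>J}p_jt^j .
\]

\begin{lemma}\label{lem:insert}
If $J\ge m\ge2$, then for every $n$
\[
[t^n]\frac{Q_J^m}{1-P}\ \le\ \eps_J\,a_n,\qquad\text{where}\quad \eps_J=m\sum_{j>J}\frac{p_j}{A_m(j)} .
\]
\end{lemma}

\begin{proof}
The left side is the mass of the words of weight $n$ that begin with $m$ letters greater than $J$.
For $j>J$, let $W_j$ be the set of words of weight $n-j$ that begin with $m-1$ letters greater than or equal to $j$, and let $\mu_j$ be its mass.
By deleting a smallest one among the first $m$ letters, we see that the left side is at most $m\sum_{j>J}p_j\mu_j$.

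Fix $j$. Given $\omega\in W_j$ and non-empty words $s_1,\dots,s_m$ of total weight $j$, form the word
\[
s_1\,\omega_1\,s_2\,\omega_2\cdots s_{m-1}\,\omega_{m-1}\,s_m\,\omega',
\]
where $\omega'$ is what remains of $\omega$ after its first $m-1$ letters.
The new word has weight $n$, and it determines $\omega,s_1,\dots,s_m$.
Indeed, since $m\ge2$, all letters of the $s_i$ are less than $j$, so $\omega_1,\dots,\omega_{m-1}$ are the first $m-1$ letters of size at least $j$.
This identifies $s_1,\dots,s_{m-1}$, hence the weight of $s_m$, hence $s_m$ and $\omega'$.
Summing masses gives $A_m(j)\mu_j\le a_n$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:tame}
If $\sum_{j\ge m}p_j/A_m(j)<\infty$ for some $m\ge2$, then $\h_{p,d}$ is tame for every $d$.
\end{prop}

\begin{proof}
Write $P(\la z,w\ra)=\sum_ib_i(z)\overline{b_i(w)}$, where the $b_i$ are multiples of monomials, finitely many of each degree.
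The row operator $R=(M_{b_i})$ is a contraction, and $I-RR^*$ is the projection onto the constants.
Fix $\zeta\in\B_d$, and let $\Theta$ be the row $(b_i-b_i(\zeta))$.
If $f\perp1$, then
\[
\|M_\Theta^*f\|\ \ge\ \big(1-P(\|\zeta\|^2)^{1/2}\big)\|f\| .
\]
So $M_\Theta^*$ has closed range, and its kernel is spanned by $k_\zeta$.
Therefore the range of $M_\Theta$ is $\{f:f(\zeta)=0\}$.

Let $\chi$ be a character over $\zeta$, and let $\varphi$ be a multiplier with $\varphi(\zeta)=0$.
We must show that $\chi(\varphi)=0$.
The range of $M_\varphi$ lies in that of $M_\Theta$, so by Douglas's lemma and Theorem~\ref{thm:tools}(ii) we have $\varphi=\sum(b_i-b_i(\zeta))\varphi_i$, where the column $(\varphi_i)$ has finite multiplier norm $C$.
For $J\ge m$ write $\varphi=f_J+g_J-h_J$, where
\[
f_J=\sum_{\deg b_i\le J}(b_i-b_i(\zeta))\varphi_i,\quad
g_J=\sum_{\deg b_i>J}b_i\varphi_i,\quad
h_J=\sum_{\deg b_i>J}b_i(\zeta)\varphi_i .
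\]
The first sum is finite, so $\chi(f_J)=0$. Also $\|h_J\|\le CQ_J(1)^{1/2}$.
Finally, $g_J^m$ is the product of the row $(b_{i_1}\cdots b_{i_m})$ and the column $(\varphi_{i_1}\cdots\varphi_{i_m})$, where each $b_{i_l}$ has degree greater than $J$.
The column has norm at most $C^m$.
The row has norm at most $\eps_J^{1/2}$, because by Lemma~\ref{lem:insert} the kernel $(\eps_J-Q_J(\la z,w\ra)^m)k(z,w)$ is positive semi-definite.
Hence
\[
|\chi(\varphi)|\ \le\ C\eps_J^{1/2m}+CQ_J(1)^{1/2},
\]
and the right side tends to $0$ as $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
After rescaling $(c_n)$, we have $a_n\ge c_n$ and $C_n\ge\kappa n^\gamma$ for all $n\ge 1$, with $\kappa,\gamma>0$.
Given $n$, let $N=\lceil(2nc_1/\kappa)^{1/\gamma}\rceil$.
Then $2nc_1\le C_N\le nc_1+Nc_n$, and so $c_n\ge\kappa'n^{-1/\gamma}$ for some $\kappa'>0$.
In the sum that defines $A_m(j)$, keep only the terms whose first $m-1$ indices are at most $j/m$.
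This gives
\[
A_m(j)\ \ge\ c_j\,\big(C_{\lfloor j/m\rfloor}\big)^{m-1} .
\]
If $(m-1)\gamma>1/\gamma$ the right side tends to infinity, and Proposition~\ref{prop:tame} applies.
\end{proof}

\section{Balls that almost lie on a disc}\label{sec:balls}

In this section and the next, $d=1$. Define $b:\D\to\B_\infty$ by
\[
b(z)=(\sqrt{p_1}\,z,\ \sqrt{p_2}\,z^2,\ \sqrt{p_3}\,z^3,\dots).
\]
Then $k(z,w)=K(b(z),b(w))$, so $f\mapsto f\circ b$ is a coisometry from $H^2_\infty$ onto $\h_p$.
By Theorem~\ref{thm:tools}(i), every matrix over $\M_p$ has the form $\Phi\circ b$ for a matrix $\Phi$ over $\M_\infty$ of the same norm.
Let $\Pi$ be the projection of $H^2_\infty$ onto $\{f:f\circ b=0\}$, and define
\[
\Delta_p(x)=\frac{\|\Pi K_x\|}{\|K_x\|},\qquad x\in\B_\infty .
\]
This function vanishes on $b(\D)$.
We shall obtain characters from points that are far from $b(\D)$ and at which $\Delta_p$ is nevertheless small, by taking limits along sequences of the kind used in \cite{dhs}.
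A similar mechanism produces the invisible spectrum of quotients of $H^\infty$ in \cite{gmn}.

\begin{lemma}\label{lem:defect}
{\rm (i)} If $\Phi\in\M_\infty$ and $\Phi\circ b=0$, then $|\Phi(x)|\le\|\Phi\|\,\Delta_p(x)$.

{\rm (ii)} For every sequence $(h_n)_{n\ge0}$ of complex numbers,
\[
\Delta_p(x)^2\ \le\ (1-\|x\|^2)\sum_\omega\big|x_\omega-\sqrt{p_\omega}\,h_{\wt\omega}\big|^2 .
\]

{\rm (iii)} The function $(p,x)\mapsto\Delta_p(x)$ is upper semicontinuous on $\PP\times\B_\infty$, where $\PP$ carries the $\ell^1$ metric.
\end{lemma}

\begin{proof}
In (i), $\Phi K_x$ is in the range of $\Pi$, so $\Phi(x)\|K_x\|^2=\la\Phi K_x,\Pi K_x\ra$.
For the rest, we have $\|K_x\|^2=(1-\|x\|^2)^{-1}=\sum_\omega|x_\omega|^2$, and expanding $K_x\circ b$ in powers of $z$ gives
\[
\|K_x\|^2-\|\Pi K_x\|^2=\|K_x\circ b\|^2=\sum_{n\ge0}\frac1{a_n}\Big|\sum_{\wt\omega=n}\sqrt{p_\omega}\,x_\omega\Big|^2 .
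\]
The $n$th term is the squared length of the projection of the vector $(x_\omega)_{\wt\omega=n}$ onto the line through $(\sqrt{p_\omega})_{\wt\omega=n}$, which proves (ii).
It is also a non-negative continuous function of $(p,x)$, which proves (iii).
\end{proof}

\begin{definition}\label{def:slice}
Let $\lambda\in\overline\D$, $N\ge1$ and $0<\eps<1$.
An {\em $(N,\eps)$-slice} for $p$ over $\lambda$ is a map
\[
x(u)=y+\sqrt\delta\,\sum_{i=1}^Nu_ie_{j_i},\qquad u\in\B_N,
\]
where $y\in\B_\infty$, $\delta=1-\|y\|^2$, and $j_1,\dots,j_N\ge2$ are distinct indices at which $y$ vanishes, such that
\begin{itemize}
\item[{\rm (a)}] $|y_1-\sqrt{p_1}\,\lambda|<\eps$;
\item[{\rm (b)}] $p_{j_i}<\eps\delta$ for all $i$;
\item[{\rm (c)}] $\Delta_p(x(u))<\eps$ whenever $\|u\|\le1-\eps$.
\end{itemize}
We say that $p$ {\em hides a ball} over $\lambda$ if such slices exist for all $N$ and $\eps$.
\end{definition}

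Here $(e_j)$ is the standard basis of $\ell^2$. Every slice satisfies
\begin{equation}\label{eq:slice}
1-\la x(u),x(v)\ra=\delta\,(1-\la u,v\ra).
\end{equation}
Fix a free ultrafilter $\U$ on the positive integers.
We shall use twice that a contractive row multiplier $\Psi$ of $H^2_\infty$ with $\Psi(0)=0$ satisfies $\|\Psi(x)\|\le\|x\|$, as one sees from its Pick matrix at $0$ and $x$.

\begin{prop}\label{prop:corona}
Suppose that $p$ has a $(1,\eps)$-slice over $\lambda$ for every $\eps$.
Then there are a multiplier $\varphi\in\M_p$ with $\inf_\D|\varphi|>0$ and a character $\chi$ over $\lambda$ with $\chi(\varphi)=0$.
\end{prop}

\begin{proof}
For $n\ge2$ put $t_n=1-2^{-n}$.
Choose a $(1,2^{-n-4})$-slice $x(\cdot)$, with data $y,\delta,j$ depending on $n$, and set
\[
\xi_n=x(t_n),\qquad f_n(w)=\frac{\sqrt\delta\,w_j}{1-\la w,y\ra}\quad(w\in\B_\infty).
\]
Since $y_j=0$, the function $-f_n$ is the $j$th coordinate of the involutive automorphism $\theta$ of $\B_\infty$ that exchanges $0$ and $y$.
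The identity
\[
(1-\la\theta(w),\theta(w')\ra)K(w,w')=\delta\,K_y(w)\overline{K_y(w')}
\]
(see \cite[Theorem 2.2.2]{rudin}) shows that $f_n$ is a contractive multiplier.
We have $f_n(0)=0$ and $f_n(\xi_n)=t_n$.
Since $1-\|y\|\ge\delta/2$, condition (b) gives
\[
|f_n(b(z))|\ \le\ 2\sqrt{p_j/\delta}\ \le\ 1/2,\qquad z\in\D .
\]
By von Neumann's inequality, $B_n=(t_n-f_n)/(1-t_nf_n)$ is a contractive multiplier, and
\[
|1-B_n|\ \le\ 2^{-n}\,\frac{1+|f_n|}{1-|f_n|} .
\]
As $|f_n(w)|\le\|w\|$, the product $B=\prod_{n\ge2}B_n$ converges pointwise to a contractive multiplier.
It vanishes at every $\xi_n$, while $\varphi=B\circ b$ satisfies $|\varphi|\ge\prod_{n\ge2}(1-3\cdot2^{-n})>0$.

By (c) we have $\Delta_p(\xi_n)\to0$.
So by Lemma~\ref{lem:defect}(i), the formula $\chi(\Phi\circ b)=\lim_\U\Phi(\xi_n)$ gives a well defined character of $\M_p$, and $\chi(\varphi)=0$.
Taking $\Phi(w)=w_1/\sqrt{p_1}$ and using (a), we get $\chi(z)=\lambda$.
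\end{proof}

This is already enough for an explicit counterexample.
Sparse sequences $p$ were used in \cite[Section 6]{drs} to produce embedded discs with irregular kernels.

\begin{example}\label{ex}
{\rm
Let $n_l=2^{l^2-1}$, and consider
\[
k(z,w)=\Big(1-\sum_{l\ge1}2^{-l}(z\bar w)^{n_l}\Big)^{-1}.
\]
We claim that this space is not tame.
Put $j=n_l$, fix $m\ge1$, and let $l$ be large.
Apart from $(j,\dots,j)$, a word of weight $mj$ and positive mass has fewer than $m$ letters equal to $j$, none larger, and at least $n_l/n_{l-1}=2^{2l-1}$ smaller ones.
Hence
\[
0\ \le\ a_{mj}-p_j^m\ \le\ \sum_{s\ge2^{2l-1}}m(s+1)^m(1-2^{1-l})^s=O\big(2^{l(m+1)}e^{-2^{l-1}}\big),
\]
so $a_{mj}/p_j^m\to1$ as $l\to\infty$.
Apply Lemma~\ref{lem:defect}(ii) with $h_{mj}=u^mp_j^{-m/2}$ for $0\le m\le M$, and $h_n=0$ otherwise.
The result is
\[
\Delta_p(ue_j)^2\ \le\ |u|^{2M+2}+\sum_{m=1}^M\big(a_{mj}/p_j^m-1\big).
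\]
Choosing first $M$ and then $l$ large, we see that $u\mapsto ue_j$ is a $(1,\eps)$-slice over $0$.
By Proposition~\ref{prop:corona}, there is a character over $0$ that is not a point evaluation.}
\end{example}

With slices of all dimensions we get much more.
By a {\em retraction} of an operator algebra $\mathcal A$ onto $\M_\infty$ we mean a unital completely contractive homomorphism $\pi:\mathcal A\to\M_\infty$ that has a right inverse $\sigma$ which is also a unital completely contractive homomorphism.

\begin{theorem}\label{thm:retract}
If $p$ hides a ball over $\lambda$, then there is a retraction $\pi$ of $\M_p$ onto $\M_\infty$ such that $\pi(z)$ is the constant $\lambda$.
\end{theorem}

\begin{proof}
Let $D_1\subset D_2\subset\cdots$ be finite sets of finitely supported vectors in $\B_\infty$ whose union $D$ is dense, and let $r_n=n/(n+1)$.
We construct inductively maps $\xi_n:D_n\to\B_\infty$ and numbers $\delta_n>0$ such that, for $u,v\in D_n$,
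\begin{equation}\label{eq:xi1}
1-\la\xi_n(u),\xi_n(v)\ra=\delta_n(1-\la u,v\ra),
\end{equation}
\begin{equation}\label{eq:xi2}
\Delta_p(\xi_n(u))<1/n,\qquad|\xi_n(u)_1-\sqrt{p_1}\,\lambda|<1/n,
\end{equation}
and such that the row valued interpolation problem
\begin{equation}\label{eq:problem}
\Psi(0)=0,\qquad\Psi(\xi_l(u))=r_lu\quad(u\in D_l,\ l\le n)
\end{equation}
has distinct nodes and a strictly positive Pick matrix.
For $n=0$ this matrix is $[1]$.

Suppose the first $n-1$ maps are chosen, and let $0<t<1$.
For $N$ large and $\eps<1/n$ small, the vectors $(t,\sqrt{1-t^2}\,u)$ with $u\in D_n$ lie in $\B_N$ and have norm at most $1-\eps$.
Take an $(N,\eps)$-slice and put $\xi_n(u)=x(t,\sqrt{1-t^2}\,u)$.
Then \eqref{eq:xi2} holds, and by \eqref{eq:slice} so does \eqref{eq:xi1}, with $\delta_n\le1-t^2$.
Multiply the new rows and columns of the Pick matrix by $\sqrt{\delta_n}$.
The new diagonal block becomes
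\[
\left[\frac{1-r_n^2\la u,v\ra}{1-\la u,v\ra}\right]_{u,v\in D_n}=\big[r_n^2+(1-r_n^2)K(u,v)\big]_{u,v\in D_n},
\]
which is strictly positive and does not depend on $t$.
An entry that pairs a new node with an old node $w$ has modulus at most $2\sqrt{1-t^2}/(1-\|w\|)$.
So any $t$ close enough to $1$ completes the inductive step.

By Theorem~\ref{thm:tools}(i), a single contractive row multiplier $\Psi:\B_\infty\to\ell^2$ solves \eqref{eq:problem} for all $n$.
Since $\Psi(0)=0$, it maps $\B_\infty$ into itself.
If $g$ is a contractive matrix over $\M_\infty$, then $\big(I-g(\Psi(x))g(\Psi(y))^*\big)K(x,y)$ is the product of the positive kernels
\[
\big(I-g(\Psi(x))g(\Psi(y))^*\big)K(\Psi(x),\Psi(y))\quad\text{and}\quad\big(1-\la\Psi(x),\Psi(y)\ra\big)K(x,y).
\]
Hence $\sigma(g)=g\circ\Psi\circ b$ defines a unital completely contractive homomorphism from $\M_\infty$ to $\M_p$.

For $\varphi=\Phi\circ b\in\M_p$ and $u\in D$, define
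\[
\pi(\varphi)(u)=\lim_\U\Phi(\xi_n(u)).
\]
By Lemma~\ref{lem:defect}(i) and \eqref{eq:xi2}, this does not depend on the choice of $\Phi$, and $\pi(z)=\lambda$.
If $\varphi$ is a contractive matrix over $\M_p$, we may take $\Phi$ contractive, and then \eqref{eq:xi1} shows that $\big(I-\pi(\varphi)(u)\pi(\varphi)(v)^*\big)K(u,v)$ is positive semi-definite on $D$.
So $\pi(\varphi)$ extends to a contractive multiplier on $\B_\infty$, and the extension is unique because multipliers are continuous.
Thus $\pi$ is a unital completely contractive homomorphism.
Finally, $\pi(\sigma(g))(u)=\lim_\U g(r_nu)=g(u)$ for all $u\in D$.
\end{proof}

\section{Kernels that hide a ball}\label{sec:construction}

We now hide balls while keeping $a_n$ above a prescribed sequence.

\begin{theorem}\label{thm:hide}
Suppose that $c_1<1$ and $c_n\to0$.
Then there is a $p\in\PP$, with $a_n\ge c_n$ for all $n\ge1$, that hides a ball over every point of the unit circle.
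If moreover
\begin{equation}\label{eq:slow}
\liminf_{n\to\infty}\frac{\log C_n}{\log n}=0,
\end{equation}
then $p$ can be chosen to hide a ball over every point of $\overline\D$.
\end{theorem}

We shall make finitely many monomials $z^{j_1},\dots,z^{j_N}$ imitate independent variables.
For kernels given by Dirichlet series, M\textsuperscript{c}Carthy and Shalit \cite{ms} showed that rationally independent frequencies do this exactly.
Integer frequencies can be independent only up to a finite order, which is why we work with approximate slices.

Let $\Sc$ be the set of finitely supported $p\in\PP$ with $a_n(p)>c_n$ for all $n\ge1$.
It contains $(1,0,0,\dots)$.
Fix $p\in\Sc$, supported in $\{1,\dots,J\}$, and fix $\lambda\in\overline\D$, assuming \eqref{eq:slow} if $|\lambda|<1$.
Fix also $0<\eps<1$, an integer $N>1/\eps$, and an integer $M\ge1$ with
\begin{equation}\label{eq:M}
2(1-\eps)^{2M+2}<\eps^2 .
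\end{equation}
We describe a perturbation $q$ of $p$.

Let $\nu_i=(M+1)^{N+1}+(M+1)^i$ for $1\le i\le N$.
If $\alpha$ is a multi-index with $|\alpha|\le M$, then the digits of $\alpha\cdot\nu$ in base $M+1$ are $0,\alpha_1,\dots,\alpha_N,|\alpha|$.
Consequently, for any multi-index $\alpha'$,
\begin{equation}\label{eq:indep}
\begin{aligned}
|\alpha|\le M,\ \ \alpha'\cdot\nu\le\alpha\cdot\nu\quad&\Longrightarrow\quad|\alpha'|\le M,\\
|\alpha|\le M,\ \ \alpha'\cdot\nu=\alpha\cdot\nu\quad&\Longrightarrow\quad\alpha'=\alpha .
\end{aligned}
\end{equation}

The perturbation depends on a large integer $T$.
If $|\lambda|=1$, let $T\to\infty$ and put $\tau=(TC_T)^{-1/2}$.
If $|\lambda|<1$, let $T\to\infty$ along a sequence on which $\log C_T/\log T\to0$, and put $\tau=1/(C_T\log T)$.
All limits below are taken in this sense, with the other data fixed.
Put $L=\lfloor T/\nu_N\rfloor$ and $j_i=L\nu_i$, so that $J<j_i\le T$ for large $T$.
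Since $C_T/T\to0$, we have in both cases
\begin{equation}\label{eq:regime}
\tau\to0,\qquad\tau C_T\to0,\qquad\tau L\to\infty ,
\end{equation}
and in the second case
\begin{equation}\label{eq:regime2}
\tau^sL\to\infty\quad\text{for every fixed }s .
\end{equation}
Call the letters $j_1,\dots,j_N$ {\em marked}, and call the other letters in $(J,T]$ {\em background} letters.
Define
\[
q_j=\begin{cases}(1-\tau)p_j&\text{if }j\le J,\\ \beta&\text{if $j$ is marked},\\ 4\tau^2c_j&\text{if $j$ is a background letter},\\ 0&\text{if }j>T .\end{cases}
\]
Here $\beta=(\tau-\eta)/N$, where $\eta\le4\tau^2C_T$ is the sum of $q_j$ over the background letters.
By \eqref{eq:regime}, $\eta=o(\tau)$ and $\beta\sim\tau/N$.
So for large $T$ we have $q\in\PP$, $\|q-p\|_1=2\tau$, and $q_j\ge4\tau^2c_j$ for all $j$ in $(J,T]$.

Let $G=1/(1-(1-\tau)P)$.
The coefficients of $\tau G$ form a probability distribution with mean at most $J/\tau$.
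By Markov's inequality,
\begin{equation}\label{eq:markov}
\tau^m\sum_{i\ge s}[t^i]G^m\ \le\ \frac{mJ}{\tau s}\qquad(m,s\ge1).
\end{equation}
The two lemmas that follow contain the properties of $q$ that we need.

\begin{lemma}\label{lem:lower}
For large $T$, the sequence $q$ belongs to $\Sc$.
\end{lemma}

\begin{proof}
By \eqref{eq:renewal}, each $a_n(p)$ with $n\ge J$ is an average of its $J$ predecessors.
So $a_*=\inf_na_n(p)$ is positive.
Choose $n_0$ with $c_{n_0}<e^{-5J}a_*$, and put $n_1=J+\lceil4J/\tau\rceil$.
A word of weight $n$ has at most $n$ letters, and therefore $a_n(q)\ge(1-\tau)^na_n(p)$.
For large $T$ this exceeds $c_n$ when $1\le n<n_0$, because $p\in\Sc$.
It also does so when $n_0\le n\le n_1$, because $(1-\tau)^{n_1}\to e^{-4J}$.

If $n_1<n\le T$, we count only the words with exactly one letter greater than $J$.
By \eqref{eq:markov},
\[
a_n(q)\ \ge\ \sum_{J<j\le n}q_j\,[t^{n-j}]G^2\ \ge\ 4c_n\,\tau^2\sum_{i<n-J}[t^i]G^2\ \ge\ 2c_n .
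\]
We now know that $a_1(q),\dots,a_T(q)$ all exceed $c_T$.
For $n>T$, the number $a_n(q)$ is an average of its $T$ predecessors, so by induction $a_n(q)>c_T\ge c_n$.
\end{proof}

\begin{lemma}\label{lem:slice}
For large $T$, the sequence $q$ has an $(N,\eps)$-slice over $\lambda$.
\end{lemma}

\begin{proof}
Use the marked letters as indices, and let $y_j=\sqrt{q_j}\,\lambda^j$ for $j\le J$ and $y_j=0$ for $j>J$.
Then $\delta=1/G(|\lambda|^2)$, so $\tau\le\delta\le1$, with $\delta=\tau$ if $|\lambda|=1$.
Condition (a) is clear, and (b) holds because $\beta\le\tau/N<\eps\delta$.
To prove (c), let $\|u\|\le1-\eps$, and put $x=x(u)$ and $v=\sqrt\delta\,u$.
The estimates will be uniform in $u$.

Words with a letter greater than $T$ have $x_\omega=q_\omega=0$, and we ignore them.
The {\em content} of a word is the multi-index $\alpha$ that counts its marked letters, and its {\em residue} $\rho$ is the sum of its unmarked letters.
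Its weight is then $L\,\alpha\cdot\nu+\rho$.
Call a word {\em good} if it has no background letter, $|\alpha|\le M$ and $\rho<L$, and {\em bad} otherwise.
Define
\[
h_n=\lambda^\rho\,v^\alpha\beta^{-|\alpha|/2}\qquad\text{if}\quad n=L\,\alpha\cdot\nu+\rho,\quad|\alpha|\le M,\quad0\le\rho<L,
\]
and $h_n=0$ for all other $n$.
This is unambiguous by \eqref{eq:indep}, and $x_\omega=\sqrt{q_\omega}\,h_{\wt\omega}$ for every good word.
Since $1-\|x\|^2=\delta(1-\|u\|^2)$, Lemma~\ref{lem:defect}(ii) gives
\begin{equation}\label{eq:split}
\Delta_q(x)^2\ \le\ 2\delta(1-\|u\|^2)\sum_{\omega\ {\rm bad}}|x_\omega|^2\ +\ 2\delta\sum_{\omega\ {\rm bad}}q_\omega|h_{\wt\omega}|^2 .
\end{equation}

Consider the first sum.
Words with a background letter contribute nothing to it.
The sum of $|x_\omega|^2$ over the words with $m$ marked letters and residue $\rho$ is $\|v\|^{2m}|\lambda|^{2\rho}[t^\rho]G^{m+1}$, and summing this over $\rho$ gives $\|u\|^{2m}/\delta$.
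We treat $m>M$ in this way, and use \eqref{eq:markov} when $m\le M$ and $\rho\ge L$.
The first term of \eqref{eq:split} is then at most
\[
2\|u\|^{2M+2}+2\sum_{m=0}^M\Big(\frac\delta\tau\Big)^{m+1}\frac{(m+1)J}{\tau L}\ \le\ 2(1-\eps)^{2M+2}+o(1),
\]
by \eqref{eq:regime} if $|\lambda|=1$ and by \eqref{eq:regime2} if $|\lambda|<1$.
In view of \eqref{eq:M}, it remains to show that the second term of \eqref{eq:split} tends to $0$.

Let $S(t)=\sum q_jt^j$, the sum being over the unmarked letters, and let $F=1/(1-S)$.
The $q$-mass of the words with content $\alpha$ and residue $\rho$ is
\[
\frac{|\alpha|!}{\alpha!}\,\beta^{|\alpha|}\,[t^\rho]F^{|\alpha|+1},
\]
and the same formula with $G$ in place of $F$ counts those with no background letter.
Note that $F(1)=1/(\tau-\eta)$ and $F(|\lambda|^2)\le1/(\delta-\eta)$.
Suppose a bad word has weight $L\,\alpha\cdot\nu+\rho$, with $|\alpha|\le M$ and $0\le\rho<L$.
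Its content $\alpha'$ satisfies $\alpha'\cdot\nu\le\alpha\cdot\nu$.
So by \eqref{eq:indep} it is of one of two kinds:
\begin{itemize}
\item[(I)] it has content $\alpha$, residue $\rho$, and a background letter;
\item[(II)] it has at most $M$ marked letters, and residue at least $L$.
\end{itemize}
Let $E_{\rm I}$ and $E_{\rm II}$ be the sums of $\delta q_\omega|h_{\wt\omega}|^2$ over the two kinds.
By the multinomial theorem,
\begin{align*}
E_{\rm I}\ &\le\ \delta\sum_{m=0}^M\|v\|^{2m}\big(F(|\lambda|^2)^{m+1}-G(|\lambda|^2)^{m+1}\big)\\
&\le\ \sum_{m=0}^M\big((1-\eta/\delta)^{-m-1}-1\big)\ \longrightarrow\ 0 .
\end{align*}

For $E_{\rm II}$, suppose first that $|\lambda|=1$.
Then $\delta=\tau$ and $|h_n|^2\le(\tau/\beta)^M=O(1)$.
As $N\beta\le\tau$, the quantity $E_{\rm II}$ is bounded by a constant times
\[
\sum_{m=0}^M\tau^{m+1}\sum_{\rho\ge L}[t^\rho]F^{m+1}\ \le\ \sum_{m=0}^M\Big((1-\eta/\tau)^{-m-1}-1+\frac{(m+1)J}{\tau L}\Big).
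\]
Here we wrote $F^{m+1}=(F^{m+1}-G^{m+1})+G^{m+1}$ and used \eqref{eq:markov}.
The right side tends to $0$.

Now suppose that $|\lambda|<1$.
For large $T$ the coefficients of $tS'(t)$ are at most $J$, because $4\tau^2jc_j\le4\tau^2C_T\to0$ for $j\le T$.
From $t(F^{m+1})'=(m+1)F^{m+2}\,tS'$ we get
\[
[t^\rho]F^{m+1}\ \le\ \frac{(m+1)J\,F(1)^{m+2}}{L},\qquad\rho\ge L .
\]
So the words of kind (II) of any given weight have total mass $O(1/(\tau^2L))$, uniformly in that weight.
Since $|\lambda|<1$, we also have $\sum_n|h_n|^2=O(\tau^{-M})$.
Thus $E_{\rm II}=O(1/(\tau^{M+2}L))$, which tends to $0$ by \eqref{eq:regime2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hide}]
Let $X$ be the closure of $\Sc$ in $\ell^1$.
Every element of $X$ satisfies $a_n\ge c_n$, and in particular $p_1=a_1>0$, so $X\subset\PP$.
Let $\Lambda$ be $\overline\D$ if \eqref{eq:slow} holds, and the unit circle otherwise.
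For $\lambda\in\Lambda$, let $X(N,\eps,\lambda)$ be the set of $p\in X$ that have an $(N,\eps)$-slice over $\lambda$.

This set is open in $X$: by Lemma~\ref{lem:defect}(iii) and the compactness of $\{u\in\C^N:\|u\|\le1-\eps\}$, a slice for $p$ is also a slice for all nearby sequences.
It is dense by Lemmas~\ref{lem:lower} and \ref{lem:slice}.
(The assumption $N>1/\eps$ is harmless, since a slice can be restricted to fewer variables.)
By Baire's theorem, some $p$ lies in $X(N,\eps,\lambda)$ for all $N$, all rational $\eps\in(0,1)$, and all $\lambda$ in a countable dense subset of $\Lambda$.
An $(N,\eps/2)$-slice over $\lambda'$ is an $(N,\eps)$-slice over $\lambda$ whenever $|\lambda-\lambda'|<\eps/2$.
So this $p$ hides a ball over every point of $\Lambda$.
\end{proof}

\section{Which growth conditions control the maximal ideal space?}\label{sec:which}

Our examples pass from the disc to the ball.
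Let $e$ be a unit vector in $\C^d$.
Restriction to the disc $\{\lambda e:\lambda\in\D\}$ is a complete contraction from $\M_{p,d}$ to $\M_p$.
Its right inverse $\varphi\mapsto\varphi(\la\cdot,e\ra)$ is also a complete contraction, by the Schur product theorem, because the kernel
\[
k(z,w)\big(1-P(\la z,e\ra\la e,w\ra)\big)=1+k(z,w)\sum_jp_j\big(\la z,w\ra^j-\la z,e\ra^j\la e,w\ra^j\big)
\]
is positive semi-definite.
Suppose that $p$ hides a ball over $\lambda$, and let $\zeta=\lambda e$.
Then Theorem~\ref{thm:retract} yields a retraction $\pi$ of $\M_{p,d}$ onto $\M_\infty$ with $\pi(z_i)=\zeta_i$ for all $i$; we call this a retraction {\em over} $\zeta$.
Composition with $\pi$ embeds the maximal ideal space of $\M_\infty$ homeomorphically in the fiber over $\zeta$.
In the same way, Proposition~\ref{prop:corona} yields a non-invertible element of $\M_{p,d}$ that is bounded below on $\B_d$.

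\begin{theorem}\label{thm:main1}
Let $1\le d<\infty$, and let $(c_n)$ be positive and non-increasing.
The space $\h_{p,d}$ is tame for every $p\in\PP$ with $\inf a_n/c_n>0$ if and only if
\[
\liminf_{n\to\infty}\frac{\log(c_1+\dots+c_n)}{\log n}>0 .
\]
If this condition fails, there is a $p\in\PP$ with $\inf a_n/c_n>0$ such that $\M_{p,d}$ has a retraction onto $\M_\infty$ over every point of the closed ball.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:tame}.
If the condition fails, then \eqref{eq:slow} holds and $c_n\to0$.
Apply Theorem~\ref{thm:hide} to the sequence $c_n/(2c_1)$, and then the remarks above.
\end{proof}

For the corona theorem we want examples that are regular in the sense of Theorem~\ref{thm:hartz}.
Close to the Hardy space this is automatic.
The proof uses the classical extremal argument from renewal theory; compare \cite{efp}.

\begin{lemma}\label{lem:ratio}
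If $p\in\PP$ and $\inf_{n\ge1} n^{1/3}a_n>0$, then $a_{n-1}/a_n\to1$.
\end{lemma}

\begin{proof}
Since $\sum_{n\ge0}Q_n(1)t^n=(1-P(t))/(1-t)$, we have $\sum_{i=0}^na_iQ_{n-i}(1)=1$.
Hence $Q_n(1)\le1/\sum_{i\le n}a_i=O(n^{-2/3})$, and it follows that $\sum p_j/a_j<\infty$.
Put $\theta_0=0$, $\theta_n=a_{n-1}/a_n$, and $w_{n,j}=p_ja_{n-j}/a_n$ for $1\le j\le n$.
By \eqref{eq:renewal}, for $n\ge2$,
\[
\theta_n\le\frac1{a_1},\qquad w_{n,j}\le\frac{p_j}{a_j},\qquad\sum_jw_{n,j}=1,\qquad\sum_jw_{n,j}\theta_{n-j}=\theta_n .
\]
Choose $J$ with $\sum_{j>J}p_j/a_j\le1/2$.
Then
\[
\frac12\ \le\ \sum_{j\le J}w_{n,j}\ \le\ \theta_n\sum_{j\le J}\frac{p_j}{a_{j-1}},
\]
so $w_{n,1}=p_1\theta_n$ is bounded away from zero.

Let $\theta=\limsup\theta_n$, and let $n$ run through a sequence along which $\theta_n\to\theta$.
Then $\sum_jw_{n,j}(\theta_{n-j}-\theta)\to0$.
The sum of the positive terms tends to $0$ by dominated convergence, and so the sum of the negative terms does too.
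Looking at $j=1$, we get $\theta_{n-1}\to\theta$.
By repetition $\theta_{n-j}\to\theta$ for each $j$, whence $w_{n,j}\to p_j\theta^j$.
Dominated convergence now gives $P(\theta)=1$, so $\theta=1$.
The same argument with the signs reversed shows that $\liminf\theta_n=1$.
\end{proof}

\begin{theorem}\label{thm:main2}
Let $1\le d<\infty$, and let $(c_n)$ be positive and non-increasing.
The corona theorem holds for $\M_{p,d}$ for every $p\in\PP$ with $\inf a_n/c_n>0$ if and only if $\inf c_n>0$.
If $c_n\to0$, there is a $p\in\PP$ with $\inf a_n/c_n>0$ and $a_n/a_{n+1}\to1$ such that
\begin{itemize}
\item[{\rm (i)}] some $\varphi\in\M_{p,d}$ is bounded below on $\B_d$, but $1/\varphi\notin\M_{p,d}$;
\item[{\rm (ii)}] $\M_{p,d}$ has a retraction onto $\M_\infty$ over every point of the sphere.
\end{itemize}
\end{theorem}

\begin{proof}
If $\inf c_n>0$, then $a_n$ is bounded above and below, so $\h_{p,d}$ is the Drury-Arveson space with an equivalent norm.
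The corona theorem then holds by \cite{car} when $d=1$, and by \cite{csw} in general.
If $c_n\to0$, apply Theorem~\ref{thm:hide} to the sequence $\frac12\max(c_n/c_1,\,n^{-1/3})$.
Lemma~\ref{lem:ratio} gives the regularity, and (i) and (ii) follow from the remarks at the start of this section.
\end{proof}

The spaces in Theorem~\ref{thm:main2} are tame, so the converse of the second implication in Theorem~\ref{thm:hartz} is false.
Taking $c_n=1/(n+1)$ in Theorem~\ref{thm:hide}, and $c_n=(n+1)^{-s}$ in Theorem~\ref{thm:tame}, we see that the Dirichlet space is the dividing line in the classical scale.

\begin{cor}
Let $\mathcal D_s$ be the space on $\D$ with $\|f\|^2=\sum(n+1)^s|\hat f(n)|^2$.
If $\h_p$ contains $\mathcal D_s$ for some $s\in[0,1)$, then $\h_p$ is tame.
There is a space $\h_p$ that contains the Dirichlet space $\mathcal D_1$ contractively, and for which every fiber contains a homeomorphic copy of the maximal ideal space of $\M_\infty$.
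\end{cor}

The algebra $\M_p$ is the commutant of $M_z$, which is a weighted shift with weights $(a_n/a_{n+1})^{1/2}$ and with $\|M_z^n\|^2=1/a_n$.
The multiplier algebra of a separable irreducible complete Pick space is a quotient of $\M_\infty$ \cite{am00}.
So Theorem~\ref{thm:main2} has the following consequence, which may be compared with the universal algebras of Dirichlet series in \cite{ms}.

\begin{cor}
Let $(\gamma_n)$ be a positive sequence that increases to infinity.
There is a unilateral weighted shift $W$, with weights tending to $1$ and $\|W^n\|=O(\gamma_n)$, whose commutant has the multiplier algebra of every separable irreducible complete Pick space as a quotient.
\end{cor}

Theorems~\ref{thm:main1} and \ref{thm:main2} characterize the monotone lower bounds that guarantee tameness or the corona theorem.
They do not characterize the individual kernels that have these properties.
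In particular, we do not know whether tameness can be tested at one point.

\begin{question}
Suppose that evaluation at $0$ is the only character of $\M_p$ that annihilates $z$.
Must $\h_p$ be tame?
\end{question}

\begin{thebibliography}{99}

\bibitem{am00} J.~Agler and J.~E. M\textsuperscript{c}Carthy.
Complete Nevanlinna-Pick kernels.
{\em J. Funct. Anal.}, 175:111--124, 2000.

\bibitem{ambook} J.~Agler and J.~E. M\textsuperscript{c}Carthy.
{\em Pick Interpolation and Hilbert Function Spaces}.
American Mathematical Society, Providence, 2002.

\bibitem{ahmr} A.~Aleman, M.~Hartz, J.~E. M\textsuperscript{c}Carthy, and S.~Richter.
The Smirnov class for spaces with the complete Pick property.
{\em J. Lond. Math. Soc.}, 96:228--242, 2017.

\bibitem{btv} J.~A. Ball, T.~T. Trent, and V.~Vinnikov.
Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces.
{\em Oper. Theory Adv. Appl.}, 122:89--138, 2001.

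\bibitem{car} L.~Carleson.
Interpolations by bounded analytic functions and the corona problem.
{\em Ann. of Math.}, 76:547--559, 1962.

\bibitem{csw} \c{S}.~Costea, E.~T. Sawyer, and B.~D. Wick.
The corona theorem for the Drury-Arveson Hardy space and other holomorphic Besov-Sobolev spaces on the unit ball in $\C^n$.
{\em Anal. PDE}, 4:499--550, 2011.

\bibitem{dhs} K.~R. Davidson, M.~Hartz, and O.~M. Shalit.
Multipliers of embedded discs.
{\em Complex Anal. Oper. Theory}, 9:287--321, 2015.
Corrected version: arXiv:1307.3204v3.

\bibitem{drs} K.~R. Davidson, C.~Ramsey, and O.~M. Shalit.
Operator algebras for analytic varieties.
{\em Trans. Amer. Math. Soc.}, 367:1121--1150, 2015.

\bibitem{efp} P.~Erd\H{o}s, W.~Feller, and H.~Pollard.
A property of power series with positive coefficients.
{\em Bull. Amer. Math. Soc.}, 55:201--204, 1949.

\bibitem{gmn} P.~Gorkin, R.~Mortini, and N.~Nikolski.
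Norm controlled inversions and a corona theorem for $H^\infty$-quotient algebras.
{\em J. Funct. Anal.}, 255:854--876, 2008.

\bibitem{hartz} M.~Hartz.
On the isomorphism problem for multiplier algebras of Nevanlinna-Pick spaces.
{\em Canad. J. Math.}, 69:54--106, 2017.

\bibitem{ms} J.~E. M\textsuperscript{c}Carthy and O.~M. Shalit.
Spaces of Dirichlet series with the complete Pick property.
{\em Israel J. Math.}, 220:509--530, 2017.

\bibitem{rudin} W.~Rudin.
{\em Function Theory in the Unit Ball of $\C^n$}.
Springer, New York, 1980.

\bibitem{ss} G.~Salomon and O.~M. Shalit.
The isomorphism problem for complete Pick algebras: a survey.
{\em Oper. Theory Adv. Appl.}, 255:167--198, 2016.

\end{thebibliography}

\end{document}
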